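\documentclass[11pt]{amsart}
\usepackage[centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\m}{\mathfrak m}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Sol}{Sol}

\title{Bernstein-Sato Polynomials of Products in General Position}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f$ and $g$ be forms of degrees $d$ and $e$ in the same $n$ variables, with arbitrary singularities, placed in general position by a linear substitution. Suppose that the ranks of their Hessians add up to more than $n$. We prove that $-k/(d+e)$ is a root of the Bernstein-Sato polynomial of the product whenever $n\le k<n+d+e$ and $d+e$ does not divide $kd$. We also bound multiplicities from below, and show that the non-trivial half of the tensor property holds away from the origin. It follows that, under explicit numerical conditions, the motivic strong monodromy conjecture with multiplicities passes from the two projective hypersurfaces to the product.
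\end{abstract}

\maketitle
\tableofcontents

\subsection*{Convention}
Throughout, $n\ge2$, $V=\C^n$, $\PP=\PP^{n-1}$ and $G=\mathrm{GL}_n(\C)$. We put $R=\C[x_1,\dots,x_n]$ and $\m=(x_1,\dots,x_n)$. The Weyl algebra of $R$ is $D$, and $\theta=\sum x_i\partial_i$. Multi-indices are written $\beta,\gamma$. \emph{General} means lying in a suitable non-empty Zariski open set. For $0\ne c\in\C[s]$, we write $\ord_\alpha c$ for the multiplicity of $-\alpha$ as a root of $c$.

\section{Introduction}

Let $f$ be a non-zero regular function on a smooth complex variety $X$. The polynomials $b(s)$ with
\[
b(s)f^s\in\mathscr D_X[s]f^{s+1}
\]
form a non-zero ideal of $\C[s]$. Its monic generator is the Bernstein-Sato polynomial $b_f(s)$. Imposing the condition only on the stalk at a point $x$ defines the local polynomial $b_{f,x}(s)$.

Answering questions of Budur and Popa, Shi and Zuo \cite{SZ24} and Lee \cite{Lee24} proved the \emph{tensor property}: $b_{fg}=b_fb_g$ if $f$ and $g$ have no variable in common. Shi and Zuo deduced that the strong monodromy conjecture is preserved by such products. The tensor property for ideals is proved in \cite{XZ26}.

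If $f$ and $g$ each depend on few variables, a general linear substitution in $g$ makes the two sets of variables independent. Disjoint variables are therefore a special case of general position. For $f,g\in R$ and $A\in G$, put
\[
F_A(x)=f(x)\,g(Ax).
\]

\begin{problem}
What replaces the tensor property for $F_A$, with $A$ general, when there is no room to separate the variables? Is the strong monodromy conjecture still preserved?
\end{problem}

The difficult half of the tensor property is the divisibility $b_fb_g\mid b_{fg}$. It survives at every point other than the origin.

\begin{theorem}\label{thm:off}
Let $f,g\in R$ be non-zero and let $A$ be general. Then
\[
b_{f,x}(s)\,b_{g,Ax}(s)\ \mid\ b_{F_A,x}(s)\qquad\text{for all }x\ne0.
\]
\end{theorem}

The origin is fixed by $G$, and new roots appear there. For a non-constant form $f$, let $h(f)-1$ be the dimension of the image of the gradient map $\PP\dashrightarrow\PP^\vee$. Thus $h(f)$ is the generic rank of the Hessian matrix if $\deg f\ge2$, and $h(f)=1$ if $f$ is linear. Our main result is the following.

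\begin{theorem}\label{thm:main}
Let $f,g\in R$ be forms of degrees $d,e\ge1$ with $h(f)+h(g)>n$, and let $A$ be general. Let
\[
\alpha=\frac{k}{d+e},\qquad k\in\Z,\quad n\le k<n+d+e,\quad d\alpha\notin\Z .
\]
\begin{enumerate}
\item The number $-\alpha$ is a root of $b_{F_A}(s)$.
\item If $h(g)=n$ and $b_g(-\alpha)\ne0$, then $\ord_\alpha b_{F_A}\ge\ord_\alpha b_f+1$.
\end{enumerate}
\end{theorem}

The forms need not be reduced, and nothing is assumed about their singularities. The condition on $h$ holds as soon as one of the two Hessian determinants is not identically zero. It cannot be relaxed to $h(f)+h(g)\ge n$. Indeed, take forms with isolated singularities in $n_1$ and $n-n_1$ variables. Then $b_{F_A}=b_fb_g$ has all its roots in $\frac1d\Z\cup\frac1e\Z$, and this set contains none of the numbers $-\alpha$ above.

When $d$ and $e$ are coprime, the condition $d\alpha\notin\Z$ excludes only integers $\alpha$. Since $-1$ is always a root, we obtain:

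\begin{corollary}
In Theorem \ref{thm:main}, suppose that $\gcd(d,e)=1$ and $d+e\ge n$. Then $b_{F_A}(s)$ is divisible by
\[
\prod_{k=n}^{n+d+e-1}\Big(s+\frac{k}{d+e}\Big).
\]
\end{corollary}

We now turn to the monodromy conjecture. Let $\Delta$ be an effective divisor on a smooth variety $X$. Take a log resolution on which $\Delta$ pulls back to $\sum N_iE_i$ and the relative canonical divisor is $\sum(\nu_i-1)E_i$. Let $E_I^\circ$ be the set of points lying on $E_i$ exactly for $i\in I$. Let $\mathscr M_X$ be the Grothendieck ring of $X$-varieties with $\LL=[\mathbb A^1_X]$ inverted. Up to a power of $\LL$, the motivic zeta function of Denef and Loeser \cite{DL98} is
\begin{equation}\label{eq:zeta}
Z_\Delta(T)=\sum_I[E_I^\circ\to X]\prod_{i\in I}\frac{(\LL-1)\LL^{-\nu_i}T^{N_i}}{1-\LL^{-\nu_i}T^{N_i}}\in\mathscr M_X[[T]],\qquad T=\LL^{-s}.
\end{equation}
It is independent of the resolution.

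\begin{definition}
The divisor $\Delta$ \emph{satisfies} (SM) if every $x\in X$ has an open neighborhood $U$ and finitely many pairs of positive integers $(a_j,c_j)$ such that
\[
Z_\Delta(T)|_U\cdot\prod_j(1-\LL^{-a_j}T^{c_j})\in\mathscr M_U[T]
\quad\text{and}\quad
\prod_j\Big(s+\frac{a_j}{c_j}\Big)\ \Big|\ b_{\Delta,x}(s).
\]
Here $b_{\Delta,x}$ is computed from any local equation. If we only require each $-a_j/c_j$ to be a root of $b_{\Delta,x}$, we say that (SM) holds \emph{without multiplicities}.
\end{definition}

The motivic strong monodromy conjecture, in its local form with multiplicities, predicts that (SM) always holds. Pushing forward to a point gives the statement recalled in \cite{SZ24}: a pole of order $m$ is a root of multiplicity at least $m$.

\begin{theorem}\label{thm:smc}
Let $f,g\in R$ be forms of degrees $d,e\ge1$ whose divisors in $\PP$ satisfy \textup{(SM)}. Put $\alpha=n/(d+e)$, and assume $h(f)+h(g)>n$ and $d\alpha\notin\Z$. For general $A$, the divisor of $F_A$ in $V$ satisfies \textup{(SM)} without multiplicities. It satisfies \textup{(SM)} in full if, in addition, one of the following holds:
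\begin{enumerate}
\item[(i)] $b_f(-\alpha)\,b_g(-\alpha)\ne0$;
\item[(ii)] $h(g)=n$ and $b_g(-\alpha)\ne0$.
\end{enumerate}
\end{theorem}

Condition (ii) is automatic when $g$ defines a smooth hypersurface of degree $e\ge2$ in $\PP$, because $e\alpha\notin\Z$. Both factors may also be highly singular.

\begin{corollary}\label{cor:det}
Let $V$ be the space of $m\times m$ matrices, $m\ge2$, and let $r\ge2$ be an integer not dividing $m^2$. For successively general $A_1,\dots,A_r\in\mathrm{GL}(V)$, the divisor of $\prod_{i=1}^r\det(A_ix)$ satisfies \textup{(SM)}.
\end{corollary}

Let us compare these results with earlier work. Whether $-n/\deg F$ is a root of $b_F$ is the basic question that the conjecture raises for a form $F$. For generic hyperplane arrangements the whole polynomial was found by Walther \cite{Wal05} and Saito \cite{Sai16}. For all indecomposable essential arrangements the root was obtained by Davis and Yang \cite{DY26} and by Wu \cite{Wu26}. Bath and Veys \cite{BV26} and Saito \cite{Sai26} study projective hypersurfaces with weighted homogeneous isolated singularities. Esterov \cite{Est26} proves that poles of order at least $n-1$ are roots. Budur, Shi and Zuo \cite{BSZ26} obtain a root from each boundary divisor of the log canonical modification. Those roots lie in $[-1,0)$, whereas the root $-m/r$ behind Corollary \ref{cor:det} can be arbitrarily negative.

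The closest work in spirit is that of Budur and van der Veer \cite{BvdV}, where the added factors are general members of sufficiently positive linear systems. Here both factors are prescribed, and only their relative position is general.

\begin{remark}
We do not prove the strong monodromy conjecture in general. We also do not know whether the hypothesis $d\alpha\notin\Z$ can be removed from Theorem \ref{thm:main}(1). Our proof uses it in an essential way.
\end{remark}

Section \ref{sec:pre} collects what we need about $\mathscr D$-modules and polar degrees. Section \ref{sec:main} explains the idea of the argument and then proves the results above.

\section{Preliminaries}\label{sec:pre}

\subsection{Basics}
We use the standard theory of regular holonomic modules as in \cite{HTT08}. Fix $\alpha\in\mathbb Q$. For a non-zero function $f$ on a smooth affine variety, put
\[
M_f=\mathscr D[s]f^s,\qquad M_f^+=\mathscr D[s]f^{s+1},\qquad N_f=M_f^+/(s+\alpha)M_f^+ .
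\]
The first two are submodules of $\mathcal O[s,f^{-1}]f^s$. The module $N_f$ detects the multiplicity of the root $-\alpha$.

\begin{lemma}\label{lem:crit}
Let $c\in\C[s]$ be a non-zero multiple of $b_{f,x}$. The class of $c(s)f^s$ in the stalk $(N_f)_x$ is non-zero if and only if $\ord_\alpha c=\ord_\alpha b_{f,x}$.
\end{lemma}

\begin{proof}
If $\ord_\alpha c>\ord_\alpha b_{f,x}$, then $(s+\alpha)b_{f,x}$ divides $c$ and the class is zero. Conversely, let $c(s)f^s=(s+\alpha)w$ with $w\in(M_f^+)_x$. Reading this in $\mathcal O_x[s,f^{-1}]f^s$, we find $c=(s+\alpha)c_1$ and $c_1(s)f^s=w$. Hence $b_{f,x}\mid c_1$.
\end{proof}

We denote by $v_f\in N_f$ the class of $b_f(s)f^s$. It is non-zero, since $b_f$ is the least common multiple of the $b_{f,x}$.

The next lemma is the tensor property of \cite{SZ24,Lee24}, in the pointwise form that we need. The use of freeness over $\C[s]$ follows \cite{SZ24}.

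\begin{lemma}\label{lem:tensor}
Let $\Phi(x,y)=f(x)g(y)$. Then $N_\Phi=N_f\boxtimes N_g$, and the class of $b_fb_g\Phi^s$ is $v_f\boxtimes v_g$. Moreover $b_{\Phi,(x,y)}=b_{f,x}b_{g,y}$ at every point.
\end{lemma}

\begin{proof}
We work with global sections. The modules $\mathcal O[s,f^{-1}]f^s$ and $\mathcal O[s,g^{-1}]g^s$ are free over $\C[s]$, and so are their submodules. Hence $M_f^+\otimes_{\C[s]}M_g^+$ embeds in $\mathcal O[s,\Phi^{-1}]\Phi^s$. Its image is $M_\Phi^+$. Reduction modulo $s+\alpha$ gives the first two assertions.

Shrink the two varieties around $x$ and $y$ so that $b_f=b_{f,x}$ and $b_g=b_{g,y}$. The support of $v_f\boxtimes v_g$ is the product of the supports, so it contains $(x,y)$ by Lemma \ref{lem:crit}. The same lemma gives $\ord_\alpha b_{\Phi,(x,y)}=\ord_\alpha(b_fb_g)$. This holds for every $\alpha\in\mathbb Q$, and all roots are rational \cite{Kas76}.
\end{proof}

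\subsection{Polar degrees}
For a constructible function $\varphi$ on $\PP$ and $0\le i\le n-1$, set
\[
\mu^i(\varphi)=(-1)^i\int_{\PP^i\setminus\PP^{i-1}}\varphi\,d\chi ,
\]
where $\PP^{i-1}\subset\PP^i$ are general linear subspaces and $\chi$ is the Euler characteristic.

\begin{theorem}[\cite{DP03,Huh12}]\label{thm:polar}
Let $f$ be a non-constant form. The numbers $\mu^i(\mathbf 1_{f\ne0})$ are the projective degrees of the gradient map of $f$. In particular, they are positive for $i<h(f)$ and zero for $i\ge h(f)$.
\end{theorem}

\begin{lemma}\label{lem:kin}
For constructible functions $\varphi,\psi$ on $\PP$ and general $A$,
\[
(-1)^{n-1}\int_\PP\varphi\cdot(\psi\circ A)\,d\chi=\sum_{i=0}^{n-1}\mu^i(\varphi)\,\mu^{n-1-i}(\psi).
\]
\end{lemma}

\begin{proof}
By Kleiman's theorem \cite{Kle74}, Whitney stratifications adapted to $\varphi$ and $\psi\circ A$ are transversal. In this situation Sch\"urmann \cite{Sch17} proves the formula
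\[
c_*(\varphi)\cdot c_*(\psi\circ A)=c(T\PP)\cap c_*\big(\varphi\cdot(\psi\circ A)\big)
\]
for MacPherson's Chern classes. So the left side of the lemma depends only on the homology classes $c_*(\varphi)$ and $c_*(\psi)$, and does so bilinearly. Applying this with one function equal to $\mathbf 1_{\PP^i\setminus\PP^{i-1}}$, we see that the same holds for the right side.

The Chern classes of linear subspaces form a basis of $H_*(\PP)$. We may thus take $\varphi,\psi$ to be the indicator functions of subspaces of codimensions $c,c'$. Then $\mu^i(\varphi)=(-1)^i$ for $i\ge c$, and $\mu^i(\varphi)=0$ otherwise. Both sides equal $(-1)^{n-1}\max(n-c-c',0)$.
\end{proof}

\subsection{Homogeneous modules}
We say that a $D$-module $Q$ \emph{has weight} $\lambda\in\C/\Z$ if it is regular holonomic and $\theta$ acts on it diagonalizably with eigenvalues in $\lambda+\Z$. This property passes to subquotients. The holonomic dual $\mathbb DQ$ has weight $-\lambda$, as one sees by dualizing a graded free resolution.

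Let $\varphi_Q(x)$ be the Euler characteristic of the stalk at $x$ of $\Sol Q=R\mathcal Hom_{\mathscr D}(Q,\mathcal O^{\mathrm{an}})$. This function is invariant under scaling, so its restriction to $V\setminus\{0\}$ defines a constructible function on $\PP$. We put $\mu^i(Q)=\mu^i(\varphi_Q)$. These numbers are additive in exact sequences.

\begin{lemma}\label{lem:N}
If $f$ is a form of degree $d\ge 1$, then $N_f$ has weight $-d\alpha$ and $\varphi_{N_f}=\mathbf 1_{f\ne0}$.
\end{lemma}

\begin{proof}
Put $N(a)=M_f/(s+a)M_f$. The shift $s\mapsto s+1$ identifies $N(a-1)$ with $M_f^+/(s+a)M_f^+$. In particular $N_f\simeq N(\alpha-1)$. The snake lemma gives
\[
0\to\ker(s+a)\to N(a-1)\to N(a)\to\operatorname{coker}(s+a)\to0,
\]
with kernel and cokernel taken on $M_f/M_f^+$. By \cite{Kas76}, the module $M_f/M_f^+$ is holonomic, and $N(\alpha+l)\simeq R[f^{-1}]f^{-\alpha}$ for large integers $l$.

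The kernel and cokernel of an endomorphism of a module of finite length have the same composition factors. Hence $N_f$ is holonomic and has the composition factors of $R[f^{-1}]f^{-\alpha}$. This gives regularity and the formula for $\varphi_{N_f}$. Finally, $\theta$ acts as $w+ds$ on the part of $R[s,f^{-1}]f^s$ of degree $w\in\Z$.
\end{proof}

\begin{lemma}\label{lem:clean}
If $Q$ has weight $\lambda\notin\Z$, then $R\Gamma_\m(Q)=0$.
\end{lemma}

\begin{proof}
The \v Cech complex shows that the eigenvalues of $\theta$ on $H^i_\m(Q)$ lie in $\lambda+\Z$. If $H^i_\m(Q)\ne0$, it contains an element $w\ne0$ with $\m w=0$. Then $\theta w=-nw$, a contradiction.
\end{proof}

\section{Products in general position}\label{sec:main}

\subsection{Motivations}
If $F$ is a form and $-\alpha=-n/\deg F$ is not a root of $b_F$, the functional equation makes $F^{-\alpha}dx$ exact. This is the usual starting point, see \cite{Wal05,BSY11}. The difficulty is that a topological count only shows that a cohomology group is non-zero, while we need one particular class to be non-zero.

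General position closes this gap. If the class vanishes for generic $A$, then so do all its derivatives with respect to $A$, and these derivatives span the relevant group. It then suffices to compute a dimension. We carry this out in $N_f\boxtimes N_g$ rather than on the complement of the hypersurface. This is what allows arbitrary singularities and keeps track of multiplicities.

\subsection{Proof of Theorem \ref{thm:off}}
Put $\Phi(x,y)=f(x)g(y)$ and consider the smooth morphism
\begin{equation}\label{eq:q}
q:G\times(V\setminus\{0\})\to V\times V,\qquad(A,x)\mapsto(x,Ax).
\end{equation}
Let
\[
\mathcal M=q^*(M_\Phi/M_\Phi^+)\ \subset\ \mathcal E=q^*\big(\mathcal O[s,\Phi^{-1}]\Phi^s/M_\Phi^+\big).
\]
For each of the finitely many monic divisors $c$ of $b_\Phi$, let $\mathcal C_c\subset\mathcal M$ be the $\mathcal O$-submodule generated by the class of $c(s)\Phi^s$. Since $q$ is flat, $(A,x)$ lies outside the support of $\mathcal C_c$ exactly when $b_{\Phi,(x,Ax)}\mid c$.

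We claim that all the sheaves $\mathcal E/\mathcal C_c$ are flat over some dense open set $G^\circ\subset G$. Choose a good filtration of the coherent $\mathscr D$-module $\mathcal M$ whose first step $\mathcal M_0$ contains every $\mathcal C_c$. Apply generic flatness to the coherent sheaves $\mathcal M_0/\mathcal C_c$ and to the associated graded module, which is coherent on the cotangent bundle. It follows that each $\mathcal M/\mathcal C_c$ is flat over a suitable $G^\circ$. Taking $c=b_\Phi$, the same holds for $\mathcal M$. The modules $\mathscr D[s]\Phi^{s-l}$, $l\ge0$, give an exhaustive filtration of $\mathcal E/\mathcal M$ whose successive quotients are isomorphic to $\mathcal M$ as $\mathcal O$-modules. This proves the claim.

For $A\in G^\circ$, the map on fibers $\mathcal C_c|_A\to\mathcal E|_A$ is therefore injective. The sheaf $\mathcal E|_A$ is the quotient of $\mathcal O[s,F_A^{-1}]F_A^s$ by a $\mathscr D[s]$-submodule containing $F_A^{s+1}$. At a point $x\ne0$, the class of $F_A^s$ in it is killed by $b_{F_A,x}$ and by $b_\Phi$, hence by their greatest common divisor $c$. So $\mathcal C_c|_A$ vanishes at $x$. By Nakayama's lemma, $(A,x)$ is not in the support of $\mathcal C_c$. Thus $b_{\Phi,(x,Ax)}$ divides $b_{F_A,x}$, and Lemma \ref{lem:tensor} completes the proof. \qed

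\subsection{A pairing of homogeneous modules}
For $D$-modules $Q,Q'$ and $A\in G$, define
\[
T_A(Q,Q')=Q\otimes_RA^*Q',\qquad H_A(Q,Q')=T_A(Q,Q')\Big/\sum_l\partial_l\,T_A(Q,Q').
\]
Both constructions are right exact in each variable. If $Q'$ is generated by a non-integral power of a linear form, then $H_A(Q,Q')$ is a fiber of the twisted Radon transform of $Q$, for which see \cite{DE03}.

\begin{proposition}\label{prop:pair}
Let $Q$ and $Q'$ have weights $\lambda$ and $-\lambda$, where $\lambda\notin\Z$. For general $A$, the module $T_A(Q,Q')$ has no $\m$-torsion, and
\begin{equation}\label{eq:dim}
\dim H_A(Q,Q')=(-1)^{n-1}\int_\PP\varphi_Q\cdot(\varphi_{Q'}\circ A)\,d\chi=\sum_{i=0}^{n-1}\mu^i(Q)\,\mu^{n-1-i}(Q').
\end{equation}
\end{proposition}

\begin{proof}
Write $T=T_A(Q,Q')$ and $V^\circ=V\setminus\{0\}$. Choose a Whitney stratification of $V\times V$ adapted to $Q\boxtimes Q'$. Since \eqref{eq:q} is smooth, for general $A$ the map
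\[
V^\circ\to V\times V,\qquad x\mapsto(x,Ax),
\]
is transversal to all strata. It is therefore non-characteristic for $Q\boxtimes Q'$. By \cite[Chapters 2 and 4]{HTT08}, on $V^\circ$ the sheaves $\mathrm{Tor}_i^R(Q,A^*Q')$ vanish for $i>0$, and
\begin{equation}\label{eq:nonchar}
\mathbb DT\simeq T_A(\mathbb DQ,\mathbb DQ'),\qquad\varphi_T=\varphi_Q\cdot(\varphi_{Q'}\circ A).
\end{equation}

\smallskip
\emph{Step 1: the origin.}
Let $T^\bullet=Q\otimes^L_RA^*Q'$. By Lemma \ref{lem:clean},
\[
R\Gamma_\m(T^\bullet)=R\Gamma_\m(Q)\otimes^L_RA^*Q'=0.
\]
The cohomology of $\tau_{<0}T^\bullet$ is supported at the origin. The triangle $\tau_{<0}T^\bullet\to T^\bullet\to T$ thus gives $R\Gamma_\m(T)\simeq(\tau_{<0}T^\bullet)[1]$. The left side lives in non-negative degrees and the right side in negative degrees, so both vanish.

In particular, $T$ has no $\m$-torsion, and it is the derived direct image of its restriction to $V^\circ$. As $T$ is regular holonomic, $H^\bullet(V^\circ,\DR T)$ is computed by the algebraic de Rham complex of $T$ on $V$, placed in degrees $-n,\dots,0$. Hence
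\begin{equation}\label{eq:van}
H^i(V^\circ,\DR T)=0\quad(i>0),\qquad H^0(V^\circ,\DR T)=H_A(Q,Q').
\end{equation}

\smallskip
\emph{Step 2: descent to $\PP$.}
The operator $\theta$ is diagonalizable on $T$ with integer eigenvalues, so $T$ is $\C^*$-equivariant. Thus $T|_{V^\circ}=\pi^*\mathcal T$ for a regular holonomic module $\mathcal T$ on $\PP$, where $\pi:V^\circ\to\PP$ is the projection. Put $\mathcal F=\DR\mathcal T$. Then $\DR T|_{V^\circ}=\pi^{-1}\mathcal F[1]$, and the Gysin sequence reads
\[
H^{i+1}(\PP,\mathcal F)\to H^i(V^\circ,\DR T)\to H^i(\PP,\mathcal F)\to H^{i+2}(\PP,\mathcal F).
\]
By \eqref{eq:van} and descending induction, $H^i(\PP,\mathcal F)=0$ for $i>0$. The case $i=0$ then gives $H^0(\PP,\mathcal F)\simeq H_A(Q,Q')$.

Apply the same argument to $\mathbb DQ$ and $\mathbb DQ'$. By \eqref{eq:nonchar}, it gives $H^i(\PP,\mathbb D\mathcal F)=0$ for $i>0$. By Verdier duality, $H^i(\PP,\mathcal F)=0$ for $i<0$. Therefore
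\[
\dim H_A(Q,Q')=\chi(\PP,\mathcal F)=\chi(\PP,\mathbb D\mathcal F).
\]
Since $\mathbb D\mathcal F=(\Sol\mathcal T)[n-1]$, formula \eqref{eq:dim} follows from \eqref{eq:nonchar} and Lemma \ref{lem:kin}.
\end{proof}

\begin{corollary}\label{cor:pair}
Let $Q,Q'$ be as in Proposition \ref{prop:pair}.
\begin{enumerate}
\item For submodules $Q_1\subset Q$ and $Q_1'\subset Q'$, the map $H_A(Q_1,Q_1')\to H_A(Q,Q')$ is injective for general $A$.
\item All $\mu^i(Q)$ are non-negative. If $Q\ne0$, at least one is positive.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The sequence $H_A(Q_1,Q')\to H_A(Q,Q')\to H_A(Q/Q_1,Q')\to0$ is exact, and the dimensions are additive by \eqref{eq:dim}. So the first map is injective. The second variable is treated in the same way.

(2) Let $E$ be the direct image of $\C[x_1^{\pm1},x_2,\dots,x_{i+1}]\,x_1^{-\lambda}$ under the inclusion $\C^{i+1}\subset V$. It has weight $-\lambda$, and $\varphi_E=(-1)^{n-1-i}\mathbf 1_{\PP^i\setminus\PP^{i-1}}$. The first equality in \eqref{eq:dim} gives $\mu^i(Q)=\dim H_A(Q,E)\ge0$.

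If $Q\ne0$, then $Q$ is not supported at the origin, by Lemma \ref{lem:clean}. Let $c$ be the codimension of its support in $\PP$. A general $\PP^c\setminus\PP^{c-1}$ meets the support in a non-empty finite set, and $(-1)^c\varphi_Q$ is positive on this set. Hence $\mu^c(Q)>0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
Let $f,g$ be forms of degrees $d,e\ge1$, and let $\alpha=k/(d+e)$ be as in the theorem. Put $j=k-n$, so that $0\le j<d+e$. Since $d\alpha+e\alpha\in\Z$, the modules $N_f$ and $N_g$ have opposite non-integral weights. So do their non-zero submodules
\[
Q_f=D\,v_f,\qquad Q_g=D\,v_g .
\]
The theorem will follow from a more precise statement, which involves no hypothesis on Hessians.

\begin{theorem}\label{thm:precise}
If $\sum_i\mu^i(Q_f)\,\mu^{n-1-i}(Q_g)>0$, then for general $A$
\[
\ord_\alpha b_{F_A}\ \ge\ \ord_\alpha b_f+\ord_\alpha b_g+1 .
\]
\end{theorem}

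\begin{proof}
By Leykin's theorem \cite{Ley01}, polynomials of bounded degree in $n$ variables have finitely many Bernstein-Sato polynomials, each attained on a constructible set. So $b_{F_A}$ is constant on a dense open subset of $G$. It is enough to treat one matrix in this subset.

Let $K_0\subset\C$ be the field generated by the coefficients of $f$ and $g$. Matrices whose entries are algebraically independent over $K_0$ are Zariski dense in $G$. Choose such a matrix $A=(a_{il})$ in the open set above. We also require the conclusions of Proposition \ref{prop:pair} for $(N_f,N_g)$ and $(Q_f,Q_g)$, and that of Corollary \ref{cor:pair}(1) for $Q_f\subset N_f$ and $Q_g\subset N_g$. Put $K=K_0(a_{il})$, $F=F_A$ and $\Phi=f(x)g(y)$.

From now on we regard $M_\Phi^+$, $N_\Phi$, $Q_f$ and $Q_g$ as defined over $K_0$. View $K[x]$ as a $K_0[x,y]$-algebra through $y=Ax$, and put
\[
T=K[x]\otimes_{K_0[x,y]}N_\Phi,\qquad H=T\Big/\sum_l\partial_lT .
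\]
Extending scalars from $K$ to $\C$ gives $T_A(N_f,N_g)$ and $H_A(N_f,N_g)$. In particular, $T$ has no $\m$-torsion. By the chain rule, $T$ carries commuting operators
\begin{align*}
\partial_l(p\otimes w)&=\frac{\partial p}{\partial x_l}\otimes w+p\otimes\partial_{x_l}w+\sum_ia_{il}\,p\otimes\partial_{y_i}w,\\
\nabla_{il}(p\otimes w)&=\frac{\partial p}{\partial a_{il}}\otimes w+x_l\,p\otimes\partial_{y_i}w .
\end{align*}
Hence the $\nabla_{il}$ act on $H$.

Let $v=v_f\boxtimes v_g$. Let $H'\subset H$ be the image of $K[x]\otimes(Q_f\boxtimes Q_g)$. By our hypothesis, Proposition \ref{prop:pair} and Corollary \ref{cor:pair}(1),
\begin{equation}\label{eq:nonzero}
H'\ne0 .
\end{equation}

\smallskip
\emph{Step 1: $H'$ is spanned over $K$ by the classes of $x^\beta\otimes v$ with $|\beta|=j$ and their iterated derivatives under the $\nabla_{il}$.}

Since $v$ generates $Q_f\boxtimes Q_g$, the classes of $x^\beta\otimes\partial_x^{\gamma'}\partial_y^\gamma v$ span $H'$. The formula for $\partial_l$ lets us remove the operators $\partial_{x_l}$ one at a time. So the classes with $\gamma'=0$ already span.

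The Euler operator of $V\times V$ acts on $v$ as $-(d+e)\alpha=-k$. It follows that
\[
\sum_l\partial_l\big(x_lx^\beta\otimes\partial_y^\gamma v\big)=\big(|\beta|-|\gamma|-j\big)\,x^\beta\otimes\partial_y^\gamma v .
\]
Thus the class of $x^\beta\otimes\partial_y^\gamma v$ vanishes unless $|\beta|=|\gamma|+j$. On the other hand,
\[
\nabla_{il}(x^\beta\otimes\partial_y^\gamma v)=x_lx^\beta\otimes\partial_{y_i}\partial_y^\gamma v .
\]
So every remaining class is obtained from one with $\gamma=0$ by applying $|\gamma|$ of these operators.

\smallskip
\emph{Step 2: if $\ord_\alpha b_F\le\ord_\alpha(b_fb_g)$, then $x^\beta\otimes v$ vanishes in $H$ whenever $|\beta|=j$.}

The assumption gives $c,c'\in\mathbb Q[s]$ with $c\,b_fb_g=c'b_F$ and $c(-\alpha)\ne0$. Write $b_F(s)F^s=PF^{s+1}$. This equation is linear in the coefficients of $P$, so we may take them in $K$. Since $F$ is homogeneous, we may take $P$ homogeneous of degree $-(d+e)$, where $\deg x_l=1$, $\deg\partial_l=-1$ and $\deg s=0$.

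The operator $x^\beta P$ has degree $j-d-e<0$. When it is written with all derivatives on the left, each of its monomials contains a derivative. Hence $x^\beta P=\sum_l\partial_lP_l$ for suitable operators $P_l$. Consider
\[
\xi=c(s)\,x^\beta\otimes\big(b_fb_g\Phi^s\big)-c'(s)\sum_l\partial_lP_l\big(1\otimes\Phi^{s+1}\big)\ \in\ K[x]\otimes_{K_0[x,y]}M_\Phi^+ .
\]
By construction, $\xi$ lies in the kernel of the natural map
\[
K[x]\otimes_{K_0[x,y]}M_\Phi^+\longrightarrow K[x]\otimes_{K_0[x,y]}K_0[x,y,s,\Phi^{-1}]\Phi^s=K[x,s,F^{-1}]F^s .
\]
Away from $x=0$, the algebra $K[x]$ is flat over $K_0[x,y]$, because the corresponding morphism is a localization of \eqref{eq:q} over $K_0$. So the kernel is $\m$-torsion. The image of $\xi$ in $T$ is therefore zero. By Lemma \ref{lem:tensor}, this says that $c(-\alpha)\,x^\beta\otimes v\in\sum_l\partial_lT$, which proves Step 2.

\smallskip
If the asserted inequality failed, Steps 1 and 2 would give $H'=0$, contrary to \eqref{eq:nonzero}.
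\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The element $fv_f$ is $b_f(-\alpha)$ times the generator $[f^{s+1}]$ of $N_f$. So $Q_f=N_f$ if $b_f(-\alpha)\ne0$. In that case, Lemma \ref{lem:N} and Theorem \ref{thm:polar} give $\mu^i(Q_f)>0$ for all $i<h(f)$. The same applies to $g$. All terms of the sum in Theorem \ref{thm:precise} are non-negative, by Corollary \ref{cor:pair}(2).

(1) Suppose first that $b_f(-\alpha)b_g(-\alpha)\ne0$. The term with $i=h(f)-1$ is positive, since $n-1-i=n-h(f)<h(g)$. Theorem \ref{thm:precise} gives the root.

Suppose next that $b_f(-\alpha)=0$. By Lemma \ref{lem:clean}, $v_f$ has a non-zero germ at some $x\ne0$. Lemma \ref{lem:crit} gives $b_{f,x}(-\alpha)=0$, and Theorem \ref{thm:off} gives $b_{F_A}(-\alpha)=0$. The case $b_g(-\alpha)=0$ is the same.

(2) Here $\mu^i(Q_g)>0$ for every $0\le i\le n-1$. Since $Q_f\ne0$, some $\mu^i(Q_f)$ is positive by Corollary \ref{cor:pair}(2). So Theorem \ref{thm:precise} applies.
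\end{proof}

\subsection{Application to the monodromy conjecture}
Let $\Delta_f$, $\Delta_g$ and $\Delta_A=\Delta_f+A^*\Delta_g$ be the divisors of $f$, $g$ and $F_A$ in $\PP$. For $x\ne0$, the local Bernstein-Sato polynomial of a form at $x$ equals that of its projective divisor at $[x]$.

\begin{lemma}\label{lem:proj}
For general $A$ we have $Z_{\Delta_A}=Z_{\Delta_f}\cdot A^*Z_{\Delta_g}$ in $\mathscr M_\PP[[T]]$. If $\Delta_f$ and $\Delta_g$ satisfy \textup{(SM)}, so does $\Delta_A$.
\end{lemma}

\begin{proof}
Take log resolutions $Y_f,Y_g\to\PP$ that are isomorphisms outside the two divisors. Compose the second with $A^{-1}$ and form $Y=Y_f\times_\PP Y_g$. Apply Kleiman's theorem to every pair of strata. It shows that $Y$ is smooth of pure dimension $n-1$, and that the two boundaries pull back to a divisor with simple normal crossings. The complement of this divisor is dense in $Y$ and maps isomorphically onto $\PP\setminus\Delta_A$. Thus $Y$ is a log resolution of $\Delta_A$.

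By adjunction, $K_{Y/\PP}$ is the sum of the pullbacks of $K_{Y_f/\PP}$ and $K_{Y_g/\PP}$. So the numerical data $(N_i,\nu_i)$ are unchanged, and the open strata of $Y$ are the fiber products of those of $Y_f$ and $Y_g$. The product formula follows from \eqref{eq:zeta}. Together with Theorem \ref{thm:off}, it gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smc}]
Lemma \ref{lem:proj} gives (SM) on $V\setminus\{0\}$. It remains to treat the origin, where $b_{F_A,0}=b_{F_A}$ by homogeneity.

Cover $\PP$ by finitely many open sets on which $Z_{\Delta_f}$ and $A^*Z_{\Delta_g}$ have denominators as in (SM). Note that $1-\LL^{-a}T^c$ divides $1-\LL^{-la}T^{lc}$ for every integer $l\ge1$. Hence the products of these local denominators have a common multiple $\Pi=\prod_j(1-\LL^{-a_j}T^{c_j})$ such that
\[
\Pi\cdot Z_{\Delta_A}\in\mathscr M_\PP[T],\qquad
B(s):=\prod_j\Big(s+\frac{a_j}{c_j}\Big)\ \Big|\ \operatorname*{lcm}_{x\ne0}\ b_{f,x}\,b_{g,Ax}.
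\]
In particular $B\mid b_fb_g$, and $B\mid b_{F_A}$ by Theorem \ref{thm:off}.

The blow-up of $V$ at the origin is the total space of $\mathcal O_\PP(-1)$. Its pullback to $Y$ is a log resolution of $F_A$. The only new divisor is the zero section, with $(N,\nu)=(d+e,n)$. So the zeta function of $F_A$ is the pullback of $Z_{\Delta_A}$ over $V\setminus\{0\}$. Over the origin it is the push-forward of $Z_{\Delta_A}$ to a point, multiplied by
\[
\frac{(\LL-1)\LL^{-n}T^{d+e}}{1-\LL^{-n}T^{d+e}} .
\]
Therefore $(1-\LL^{-n}T^{d+e})\,\Pi$ is a denominator over all of $V$. Its associated polynomial is $(s+\alpha)B(s)$.

By Theorem \ref{thm:main}(1) with $k=n$, every root of $(s+\alpha)B$ is a root of $b_{F_A}$. This is (SM) without multiplicities. In case (i) we have $\ord_\alpha B=0$, so $(s+\alpha)B\mid b_{F_A}$. In case (ii) we have $\ord_\alpha B\le\ord_\alpha b_f$, and Theorem \ref{thm:main}(2) gives the same divisibility.
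\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:det}]
Blowing up the rank loci in increasing order resolves the determinant. Over a neighborhood of a matrix of corank $c$, there is one divisor with $(N,\nu)=(i,i^2)$ for each $1\le i\le c$. By Cayley's identity, the local Bernstein-Sato polynomial at that matrix is $(s+1)\cdots(s+c)$. So the projective determinantal divisor satisfies (SM). By Lemma \ref{lem:proj} and induction, so does the projective divisor of $f=\prod_{i<r}\det(A_ix)$.

Take $g=\det$, so that $n=m^2$, $e=m$ and $\alpha=m/r$. The gradient map of $g$ is birational, hence $h(g)=n$. Since $e\alpha=m^2/r$ is not an integer, neither $d\alpha$ nor $\alpha$ is an integer. In particular $b_g(-\alpha)\ne0$, and Theorem \ref{thm:smc}(ii) applies.
\end{proof}

\end{document}
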